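# Strategic Facility Location in General Metrics, With and Without Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to place a facility for strategic agents in a general metric space without using money. Random Dictatorship approximates the optimal social cost within a factor of $2$. Chen, Gravin and Im [CGI24] showed that a predicted optimal location, together with an estimate of its cost, can help. Their non-truthful mechanism has pure Price of Anarchy (PoA) $1+\varepsilon$ when the prediction is right and $O(1/\varepsilon^3)$ otherwise.

We prove that near-optimal equilibria require no advice. For every separable metric space and every $\varepsilon>0$, we give a one-shot mechanism that always has a pure equilibrium and in which *every correlated equilibrium is within $1+\varepsilon$ of the optimum*. Each of the $n$ agents submits two points and at most $n+1$ numbers, and misreporting her own location is strictly dominated. The result is sharp in two ways: PoA exactly $1$ is impossible, and no finite mechanism gets arbitrarily close to $1$ for coarse correlated equilibria. In finite spaces, the method extends to any number of facilities.

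We also show that advice can be used *truthfully* in every metric space. A simple lottery over the reports and the prediction is strategyproof, $3/2$-consistent and $3$-robust. A variant is $7/4$-consistent and is never worse than Random Dictatorship.

## 1 Introduction

Facility location is the standard test case for approximate mechanism design without money [PT13, CFLLW21]. Each of $n$ agents has a private location in a metric space $\mathcal M$ and wants a public facility to be close to it. The planner wants to minimize the sum of the distances, but has to rely on what the agents say.

On a line, the median is both strategyproof and optimal. On a circle, deterministic strategyproof mechanisms already lose a factor of $\Omega(n)$ [SV02]. For general metrics the benchmark is Random Dictatorship ($\mathtt{RD}$), which picks a uniformly random report and has ratio $2-2/n$ [AFPT09].

**Example 1.** Suppose that $n$ villages lie at the ends of $n$ unit-length roads that meet at a junction. A clinic at the junction has social cost $n$, while $\mathtt{RD}$ pays $2(n-1)$. Every villager may know that the junction is the right place, but each would rather have the clinic at home.

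One remedy, proposed for the plane by Agrawal et al. [ABGOT22], is to give the planner a prediction of the optimal location. A mechanism is then judged by its ratio when the prediction is right (*consistency*) and when it is arbitrary (*robustness*).

Chen, Gravin and Im [CGI24] brought this model to general metrics. They described serious obstacles to strategyproofness, and analyzed instead the pure Nash equilibria of a non-truthful mechanism, $\mathtt{Harmonic}$. It is $(1+\varepsilon)$-consistent and $O(1/\varepsilon^3)$-robust, provided that a parameter is tuned to the true social cost of the prediction. They asked whether this parameter can be removed. We consider a broader question.

> *In general metric spaces, do good equilibria need advice at all? And can a strategyproof mechanism benefit from it?*

### 1.1 Challenges

**Optimizing over the reports.** The planner could output the best location for the reported profile. Gruszecki and Anshelevich [GA26] show that this has PoA at most $\frac{n+2k}{n-2k}$ when only $k<n/2$ agents are strategic. When everyone is strategic, any unanimous report is an equilibrium, however bad it is.

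**Implementation theory.** In a full-information equilibrium the agents know a good location, so one may try to obtain it from them. For pure equilibria, approximate implementation is classically possible under mild restrictions [Mat88, AS91]. These constructions ask each agent for the entire preference profile, and they remove bad equilibria by devices such as a contest to name the largest integer.

Abreu and Matsushima [AM92] avoid such devices and even obtain dominance solvability. They assume that there are finitely many profiles, and that each agent can be fined without harming anyone else. Some restriction of this kind is needed for a result of their generality [KS11]. Neither assumption holds here. Two agents at the same location have identical preferences, so neither can be fined alone. Moreover, lies can be arbitrarily small, distances can be arbitrarily large, and we need a multiplicative guarantee.

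**Strategyproof use of a prediction.** Choosing the prediction with a fixed probability gives no robustness. Letting the probability depend on the reports invites manipulation. Among lotteries over the reports and the prediction, [CGI24] knew of no strategyproof one whose probabilities respond to the distances.

### 1.2 Our Contributions

In our main mechanism, $\mathtt{Pledge}$, an agent reports her location, proposes a site, and pledges a level of support for it. A site is chosen with the probability that a majority is willing to pledge.

In place of individual fines we use *duels*. In the duel between two agents, a tiny amount of probability moves to the location of whichever one pledged better, as judged by the reported locations. Because the prize is tiny, it does not pay to lie about one's location. Because the prize jumps when one agent overtakes the other, it still pays to outbid a rival slightly. As in Bertrand competition, this pushes support for a good site all the way up and support for bad sites all the way down.

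The duels work because a voter can change a median only when a majority is lagging with her. Either that majority contains two rivals, or it sits at a single point, which is then optimal.

**Results.** Our main result is that $\mathtt{Pledge}$ has PoA arbitrarily close to $1$ for pure, mixed and correlated equilibria (Theorem 4.1), and that a pure equilibrium exists (Theorem 3.3). This removes the tuned parameter of [CGI24], the prediction, and the trade-off between consistency and robustness.

The guarantee has a price. A message is more than one point, and the planner must know $\mathcal M$. In uncountable spaces the planner also announces one random number in advance to break ties.

We show that the loss $\varepsilon$ is unavoidable, and that the guarantee cannot extend to coarse correlated equilibria of finite mechanisms (Theorem 4.6). In finite environments, duels implement *any* rule that gives a like-minded majority a favorite outcome (Theorem 4.7). This includes optimal location of $k$ facilities for every $k$.

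Finally, we return to the exact model of [CGI24], with one reported point per agent and one prediction. Our mechanism $\mathtt{Blend}$ is, to our knowledge, the first strategyproof mechanism for general metrics with constant robustness and with consistency bounded below $2$ (Theorem 5.1).

| Mechanism | Advice | Solution concept | Consistency | Robustness |
|---|---|---|---|---|
| $\mathtt{RD}$ [AFPT09] | none | strategyproof | $2$ | $2$ |
| $\mathtt{Harmonic}$ [CGI24] | location and its cost | pure Nash | $1+\varepsilon$ | $O(1/\varepsilon^3)$ |
| $\mathtt{Pledge}$ | none | correlated | $1+\varepsilon$ | $1+\varepsilon$ |
| $\mathtt{Blend}(1)$ | location | strategyproof | $3/2$ | $3$ |
| $\mathtt{Blend}(3/2)$ | location | strategyproof | $7/4$ | $2$ |

### 1.3 Other Related Work

Our closest technical source is [AM92]. From it we take the idea of eliciting types through a small random dictatorship, and then using still smaller rewards to control the main outcome one slice at a time. Our argument at the edge of an equilibrium's support resembles the analysis of Bertrand competition [JS15]. Using strict incentives in one part of a mechanism to pay for the manipulability of another appears in [LSWZ10, NST12]. Our lower bound uses linear programming duality for coarse correlated equilibria, as in [NR10].

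Banerjee, Chen and Sun [BCS25] study implementation in correlated equilibrium with transfers. Brady and Chambers [BC15] show that the Euclidean geometric median is Nash implementable. For strategyproof mechanisms in normed spaces, with and without predictions, see [GJ25, Bar26]. For recent work on several facilities, see [AMS26, MP26].

### 1.4 Roadmap

Section 2 defines the model and both mechanisms. Section 3 studies strategies in $\mathtt{Pledge}$. Section 4 proves the PoA bound, its limits and its extension. Section 5 analyzes $\mathtt{Blend}$, and Section 6 concludes.

## 2 Preliminaries

Agent $i\in[n]$ has location $\ell_i$ in a metric space $(\mathcal M,d)$. Her cost for a random facility $f$ is $\mathsf{cost}_i=\mathbb E[d(\ell_i,f)]$. For $\mathbf x\in\mathcal M^n$, let
$$\mathsf{SC}(y,\mathbf x)=\sum_i d(y,x_i),\qquad \mathsf{opt}(\mathbf x)=\inf_y\mathsf{SC}(y,\mathbf x).$$
The triangle inequality gives $d(x_i,x_j)\le\mathsf{opt}(\mathbf x)$. It also shows that the social cost $\frac1n\sum_{i,j}d(x_i,x_j)$ of $\mathtt{RD}$ is at most $2\,\mathsf{opt}(\mathbf x)$.

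A function of $\mathbf x$ is *$L$-Lipschitz* if moving one coordinate by $\delta$ changes it by at most $L\delta$. Both $\mathsf{SC}(y,\cdot)$ and $\mathsf{opt}$ are $1$-Lipschitz. We write $[u]_+=\max\{u,0\}$ and set $0/0=0$.

A mechanism maps a profile of messages to a lottery over $\mathcal M$. A *correlated equilibrium* (CE) is a distribution over message profiles, with finite expected costs, such that no agent gains by applying a measurable map to her own message. Pure and mixed Nash equilibria are special cases. A *coarse correlated equilibrium* (CCE) need only resist constant maps. The PoA for a class of equilibria is the worst ratio of expected equilibrium social cost to $\mathsf{opt}(\boldsymbol\ell)$, over all $\boldsymbol\ell$.

**Pledge Mechanism.** For $n\le2$, $\mathtt{RD}$ is optimal, so let $n\ge3$. Let $m$ be the largest odd number that is at most $n$, and call the agents in $V=[m]$ *voters*. A majority consists of $q=(m+1)/2\ge n/2$ voters. All medians are taken over $V$.

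Assume that $\mathcal M$ is separable, and fix a finite or infinite dense sequence of distinct *landmarks* $z_1,z_2,\dots$. Fix $\varepsilon\in(0,1)$ and a public number $\theta\in(0,\varepsilon)$. Put
$$\eta=\frac{\varepsilon}{10n^4},\qquad \psi(u)=\frac{u+\operatorname{sgn}u}{3}\quad(-2\le u\le2).$$
The function $\psi$ is odd and strictly increasing. It satisfies $|\psi|\le1$, and $\psi(u)>1/3$ for $u>0$.

The *stakes* of voter $k$ and landmark $z_t$ are
$$\varphi_k(\mathbf x)=\frac{\varepsilon}{n}\mathsf{opt}(\mathbf x)-\operatorname{med}_{j}d(x_k,x_j),$$
$$\rho_t(\mathbf x)=\Big[\min\Big\{(1+\theta)\mathsf{opt}(\mathbf x)-\mathsf{SC}(z_t,\mathbf x),\ \min_{r<t}\big(\mathsf{SC}(z_r,\mathbf x)-(1+\theta)\mathsf{opt}(\mathbf x)\big)\Big\}\Big]_+,$$
where an empty minimum is $+\infty$. Thus $\varphi_k\ge0$ means that a majority is very close to $x_k$. Also, $\rho_t>0$ implies that $z_t$ is the first landmark of cost below $(1+\theta)\mathsf{opt}$. The definitions give the following.

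**Observation 2.1.** *Each $\varphi_k$ is $2$-Lipschitz and each $\rho_t$ is $3$-Lipschitz. All of them are at most $\mathsf{opt}(\mathbf x)$ in absolute value. At any $\mathbf x$, at most one $\rho_t$ is positive.*

> **Algorithm 1: $\mathtt{Pledge}(\varepsilon,\theta)$**
>
> **Messages.** Agent $i$ submits a location $x_i$ and a *ballot*. The ballot consists of a landmark $p_i$ and a level $b_{ik}\in[0,1]$ for each *slot* $k=0,1,\dots,m$.
>
> **Scan.** Let $B_k=\operatorname{med}_i b_{ik}$ for $k\ge1$, and let $B(z)=\operatorname{med}_i\big(b_{i0}\mathbf 1[p_i=z]\big)$. At most one landmark has $B(z)>0$. For $k=1,\dots,m$ in turn, stop at $x_k$ with probability $B_k$. If the scan has not stopped, choose $z$ with probability $B(z)$, and otherwise run $\mathtt{RD}(\mathbf x)$.
>
> **Base lottery.** Use the scan with probability $1-\varepsilon$, and $\mathtt{RD}(\mathbf x)$ with probability $\varepsilon$. Then make the following transfers of probability. Negative amounts move in the reverse direction.
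>
> **Duels.** For every pair $i<j$ of agents and every $k\ge1$, move
> $$\eta\,\varphi_k(\mathbf x)\,\psi(b_{ik}-b_{jk})\big/\mathsf{opt}(\mathbf x)$$
> from $x_j$ to $x_i$. For slot $0$, let $\beta_i^t=b_{i0}$ if $p_i=z_t$, and $\beta_i^t=-b_{i0}$ otherwise. Move
> $$\eta\sum\nolimits_t\rho_t(\mathbf x)\,\psi(\beta_i^t-\beta_j^t)\big/\mathsf{opt}(\mathbf x)$$
> from $x_j$ to $x_i$.
>
> **Penalties.** For every $i$, move $\eta\, b_{i0}\,[d(x_i,p_i)-2\,\mathsf{opt}(\mathbf x)]_+\big/d(x_i,p_i)$ from $x_i$ to $p_i$.

There are $(m+1)\binom n2+n\le n^3$ transfers, each of size at most $\eta$. Every report starts with probability at least $\varepsilon/n>\eta n^3$, so the result is a valid lottery.

**Blend Mechanism.** Here $\mathcal M$ is arbitrary, each agent reports only a location, and the planner has a prediction $\hat o$. Such a mechanism is *strategyproof* if no misreport ever lowers an agent's expected cost. It is *$\alpha$-consistent* if its ratio is at most $\alpha$ when $\hat o$ is optimal, and *$\alpha$-robust* if this holds for every $\hat o$.

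> **Algorithm 2: $\mathtt{Blend}(\lambda)$, for $1\le\lambda\le3/2$**
>
> Let $A=\sum_i d(x_i,\hat o)$ and $R=\frac1n\sum_{i<j}d(x_i,x_j)$.
>
> Run $\mathtt{RD}(\mathbf x)$ with probability $w=\min\big\{1,\frac{\lambda A}{A+R}\big\}$. Otherwise output $\hat o$.

## 3 Strategies and Equilibria in Pledge Mechanism

Fix the true profile $\boldsymbol\ell$ and write $O=\mathsf{opt}(\boldsymbol\ell)$. Call $\theta$ *generic* for $\boldsymbol\ell$ if $O=0$, or if $\mathsf{SC}(z_t,\boldsymbol\ell)\ne(1+\theta)O$ for all $t$. Only countably many values fail this condition, so a uniformly random $\theta$ is generic with probability one. If $\mathcal M$ is countable, one fixed $\theta$ is generic for all profiles. From now on we assume that $\theta$ is generic.

### 3.1 Undominated Strategies

**Lemma 3.1.** *Fix all ballots and all reports other than $x_i$. Reporting a point at distance $\delta$ from $\ell_i$ costs agent $i$ at least $\varepsilon\delta/(5n)$ more than reporting $\ell_i$.*

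*Proof.* The weights in the base lottery depend only on the ballots, and $x_i$ has weight at least $\varepsilon/n$. So the lie costs at least $\varepsilon\delta/n$ in the base lottery.

Each transfer moves probability $\eta N(\mathbf x)/D(\mathbf x)$ from a point $v$ to a point $u$, at most one of which depends on $x_i$. Here $D=\mathsf{opt}(\mathbf x)$ for a duel, and $D=d(x_j,p_j)$ for the penalty of agent $j$. In every case,
$$|N|\le D,\qquad d(u,v)\le D,\qquad D\text{ is $1$-Lipschitz},\qquad N\text{ is $6$-Lipschitz}.$$
For slot $0$, the last bound holds because at most two of the $\rho_t$ are nonzero at the two profiles being compared.

Let $a=N/D$ and $\Delta=d(\ell_i,u)-d(\ell_i,v)$. The transfer adds $\eta a\Delta$ to the cost of $i$, and $|\Delta|\le D$. Using primes for values after the lie,
$$|a'\Delta'-a\Delta|\le|\Delta'-\Delta|+|a'-a|D\le\delta+|a'(D-D')+N'-N|\le8\delta .$$
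All transfers together therefore recover at most $8\eta n^3\delta=4\varepsilon\delta/(5n)$. ∎

Hence $\mathbf x=\boldsymbol\ell$ almost surely in every CE. We next describe the costs at truthful reports.

Suppose that $O>0$. By density and genericity, exactly one $\rho_t(\boldsymbol\ell)$ is positive. Call the corresponding landmark the *target* $z^*$. It satisfies $\mathsf{SC}(z^*,\boldsymbol\ell)<(1+\varepsilon)O$. Call a slot $k\ge1$ *good* if $\varphi_k(\boldsymbol\ell)\ge0$, and *bad* otherwise. Define *scores*
$$\sigma_{i0}=\begin{cases}b_{i0}&p_i=z^*,\\-b_{i0}&p_i\ne z^*,\end{cases}\qquad\quad \sigma_{ik}=\begin{cases}b_{ik}&k\text{ good},\\-b_{ik}&k\text{ bad}.\end{cases}$$
Put $\alpha_0=\max_t\rho_t(\boldsymbol\ell)/O>0$ and $\alpha_k=|\varphi_k(\boldsymbol\ell)|/O$. If $O=0$, put all $\alpha_k=0$, so that scores play no role.

Let $\mathsf{scan}_i$ be the expected distance from $\ell_i$ to the outcome of the scan. Since $\psi$ is odd,
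$$\mathsf{cost}_i=(1-\varepsilon)\,\mathsf{scan}_i-\eta\sum_{k=0}^m\alpha_k\sum_{j\ne i}d(\ell_i,\ell_j)\,\psi(\sigma_{ik}-\sigma_{jk})+\eta\, b_{i0}[d(\ell_i,p_i)-2O]_++C_i,\tag{1}$$
where $C_i$ does not depend on the ballot of $i$. In particular, a higher score never hurts an agent in the duels.

Call a message profile *tame* if $\mathbf x=\boldsymbol\ell$, and $d(\ell_i,p_i)\le2O$ whenever $b_{i0}>0$.

**Claim 3.2.** *In every CE, the message profile is almost surely tame.*

*Proof.* Let agent $i$ reset $b_{i0}$ to $0$ whenever $b_{i0}>0$ and $d(\ell_i,p_i)>2O$. In the scan, this can only move probability from $p_i$ to $\mathtt{RD}$, which costs her at most $O$. If $O>0$, then $p_i\ne z^*$, so her score rises. Her penalty falls from a positive value to zero. By (1), the deviation is strictly profitable whenever it applies. ∎

At a tame profile all penalties vanish, and every possible outcome is within $3O$ of every agent. Switching one's proposal to $z^*$ preserves tameness.

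### 3.2 Existence of Pure Equilibria

**Theorem 3.3.** *$\mathtt{Pledge}$ has a pure Nash equilibrium.*

*Proof.* If $O=0$, truthful reports with zero levels give everyone cost $0$. Otherwise, let everyone report truthfully and propose $z^*$ at level $1$, with level $1$ in good slots and $0$ in bad slots.

By Lemma 3.1, it suffices to consider deviations that change only a ballot. At least $m-1\ge q$ voters keep the common ballot, so the scan is unaffected. The deviator's scores are already maximal and her penalty is zero. By (1), she cannot gain. ∎

## 4 Price of Anarchy

### 4.1 Correlated Equilibria

**Theorem 4.1.** *Let $\mathcal M$ be any separable metric space, let $n\ge3$, and let $\theta$ be generic for $\boldsymbol\ell$. Every correlated equilibrium of $\mathtt{Pledge}(\varepsilon,\theta)$ has expected social cost at most $(1+4\varepsilon)\,\mathsf{opt}(\boldsymbol\ell)$.*

The main tool is the following outbidding lemma. We state it abstractly because Section 4.3 uses it again.

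**Lemma 4.2.** *Consider a CE of a game in which the message of each voter $i$ has a score $\sigma_i\in[-1,1]$. Let $Y=\operatorname{med}_i\sigma_i$, and let $\tau$ be the essential infimum of $Y$. Let $0<h\le1-\tau$, $L>0$ and $g_{ij}=g_{ji}\ge0$.*

*Suppose that each voter $i$ has a deviation that changes her message only when $\sigma_i<\tau+h$, and in that event almost surely lowers her cost by at least*
$$\sum_{j\in V\setminus\{i\}}g_{ij}\big(\psi(\tau+h-\sigma_j)-\psi(\sigma_i-\sigma_j)\big)-Lh\cdot\mathbf 1[Y<\tau+h].\tag{2}$$
*If every set of $q$ voters contains a pair with $g_{ij}\ge g$, then $h\ge 2g/(3nL)$.*

*Proof.* At each message profile, add up the gains from the $m$ unilateral deviations. Every term of the sum in (2) is nonnegative. So the total is nonnegative when $Y\ge\tau+h$.

The event $Y<\tau+h$ has positive probability. On this event, at least $q$ voters have scores below $\tau+h$. Choose two of them, $i$ and $j$, with $g_{ij}\ge g$. Since $\psi$ is odd, their terms against each other add up to
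$$g_{ij}\big(\psi(\tau+h-\sigma_j)+\psi(\tau+h-\sigma_i)\big)\ge 2g/3 .$$
The total gain on this event is thus at least $2g/3-nLh$. If this were positive, some voter would gain in expectation. ∎

We also need to know that good slots are harmless.

**Claim 4.3.** *If slot $k\ge1$ is good, then $\mathsf{SC}(\ell_k,\boldsymbol\ell)\le(1+2\varepsilon)O$.*

*Proof.* Some set $C$ of $q$ voters lies within $\varepsilon O/n$ of $\ell_k$. For any point $y$, the triangle inequality gives
$$d(\ell_j,\ell_k)\le\begin{cases}d(\ell_j,y)-d(y,\ell_k)+2\varepsilon O/n&j\in C,\\ d(\ell_j,y)+d(y,\ell_k)&j\notin C.\end{cases}$$
Sum over $j$, use $n/2\le q\le n$, and take the infimum over $y$. ∎

Now fix a CE. If $O=0$, Claim 3.2 shows that its cost is zero. Assume that $O>0$. We distinguish two cases.

#### 4.1.1 No Majority at One Point

**Lemma 4.4.** *If no $q$ voters share a location, then almost surely $B(z^*)=1$, and $B_k=0$ for every bad slot $k$.*

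*Proof.* Let $k$ be a bad slot or slot $0$, so that $\alpha_k>0$. Let $Y=\operatorname{med}_i\sigma_{ik}$, with essential infimum $\tau$. For a bad slot, $Y=-B_k$. For slot $0$,
$$B(z^*)=[Y]_+\qquad\text{and}\qquad B(z)\le[-Y]_+\ \text{ for } z\ne z^*.\tag{3}$$
The inequality holds because, if $B(z)>0$, then $q$ voters have score at most $-B(z)$.

It therefore suffices to show that $\tau$ is the largest possible score, which is $0$ for a bad slot and $1$ for slot $0$. Suppose that it is not. For small $h>0$, consider the deviation in which a voter with $\sigma_{ik}<\tau+h$ raises this score to $\tau+h$. We check that, almost surely, it changes at most one stopping probability of the scan, by at most $h$, and only if $Y<\tau+h$.

- *Bad slot.* Take $h\le-\tau$. The voter lowers $b_{ik}$ to $-\tau-h$. The median score rises from $Y\ge\tau$ to at most $\max\{Y,\tau+h\}$, as required.
- *Slot $0$ with $\tau<0$.* Take $h\le-\tau$. The voter has $p_i\ne z^*$ and lowers $b_{i0}$ to $-\tau-h$. Only $B(p_i)$ can change. By (3) it was at most $-\tau$, and it remains at least $\min\{B(p_i),-\tau-h\}$. It changes only if $B(p_i)>-\tau-h$, which by (3) implies $Y<\tau+h$.
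- *Slot $0$ with $0\le\tau<1$.* Take $h\le1-\tau$. The voter switches to $p_i=z^*$ and $b_{i0}=\tau+h$. By (3), all $B(z)$ with $z\ne z^*$ are zero, and they stay zero. The value $B(z^*)=Y$ rises to at most $\max\{Y,\tau+h\}$.

Each deviation preserves tameness. So $\mathsf{scan}_i$ rises by at most $3Oh\cdot\mathbf 1[Y<\tau+h]$. By (1), the gain is at least (2) with
$$L=3O,\qquad g_{ij}=\eta\alpha_k\, d(\ell_i,\ell_j).$$
Let $\delta_0$ be the smallest positive distance between agents. Any $q$ voters include two at distance at least $\delta_0$. Lemma 4.2 now gives
$$h\ge\frac{2\eta\alpha_k\delta_0}{9nO}.\tag{4}$$
This is a contradiction, since $h$ can be arbitrarily small. ∎

#### 4.1.2 A Majority at One Point

Duels within a co-located majority are worthless. Slots $1,\dots,m$ are included for this case: they let such a majority reach its own location by unilateral steps.

**Lemma 4.5.** *If $q$ voters share a location, then the scan almost surely stops at a good slot.*

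*Proof.* Let $C$ be a set of $q$ voters at a point $a$. Then $\operatorname{med}_jd(\ell_k,\ell_j)=d(\ell_k,a)$. Thus slot $k$ is good exactly when $d(\ell_k,a)\le\varepsilon O/n$.

Since $O>0$, some agent is not at $a$. By (1), a member of $C$ therefore strictly gains in the duels by raising her score in any slot with $\alpha_k>0$.

Fix $k^*\in C$. This slot is good, and $\alpha_{k^*}=\varepsilon/n>0$. If $i\in C$ raises $b_{ik^*}$ to $1$, the scan can only move probability to her own location. So almost surely all members of $C$ have $b_{ik^*}=1$, and $B_{k^*}=1$.

Next consider the bad slots $k<k^*$ in decreasing order. Suppose that $B_{k'}=0$ almost surely for all bad $k'$ with $k<k'<k^*$. A scan that passes slot $k$ then stops at a good slot, whose location is closer to $a$ than $\ell_k$ is. Lowering a positive $b_{ik}$ to $0$ is therefore strictly profitable for $i\in C$. Hence $B_k=0$ almost surely, and the lemma follows by induction. ∎

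*Proof of Theorem 4.1.* By Lemmas 4.4 and 4.5, the scan almost surely ends at a good slot or at $z^*$. By Claim 4.3, its social cost is at most $(1+2\varepsilon)O$. The $\mathtt{RD}$ part costs at most $2O$, and penalties vanish. Each duel moves probability at most $\eta$ over a distance at most $O$, so it changes the social cost by at most $\eta nO$. The total is at most
$$(1-\varepsilon)(1+2\varepsilon)O+2\varepsilon O+\eta n^4O\le(1+4\varepsilon)O.\qquad∎$$

**Remark (finite spaces).** If $\mathcal M$ is finite, fix a $\theta$ that is generic for all profiles, and restrict levels to multiples of $1/K$. The proof of Lemma 4.4 applies with $h=1/K$, and all other deviations use only the levels $0$ and $1$. For large $K$, inequality (4) fails for each of the finitely many relevant profiles and slots. So Theorems 3.3 and 4.1 hold for a *finite* mechanism.

In finite games, the empirical play of regret matching converges to the set of CE [HM00]. The guarantee therefore holds in the long run for such learners, even if they do not know one another's locations.

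### 4.2 Limits

**Theorem 4.6.** *There is a four-point metric space on which the following hold for five agents.*

1. *No mechanism that always has a pure equilibrium has pure PoA equal to $1$. The same holds with CE in place of pure equilibria.*
2. *Every mechanism with finite message sets has PoA at least $1+1/245$ for CCE.*

*Proof.* Take points $z,a_1,a_2,a_3$ with $d(z,a_i)=3$ and $d(a_i,a_j)=2$ for $i\ne j$. Consider
$$\boldsymbol\ell=(a_1,a_2,a_3,z,z),\qquad\boldsymbol\ell'=(a_1,a_1,a_1,z,z).$$
Let $U$ be the probability that the facility is not at $z$. At $\boldsymbol\ell$, the optimum is $9$ and the social cost is $9+U$. At $\boldsymbol\ell'$, the optimum is $6$ and the social cost is at least $9-3U$.

*Part 1.* An optimal equilibrium at $\boldsymbol\ell$ has $U=0$. Since $z$ is the unique worst point for agents $1,2,3$, none of their deviations can make $U$ positive. The same play is then an equilibrium at $\boldsymbol\ell'$, where its ratio is $3/2$.

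*Part 2.* Let the PoA be $1+c$, and let $W$ be the largest value of $U$ in a CCE at $\boldsymbol\ell$. Then $W\le9c$. The dual of the linear program that defines $W$ provides numbers $y_i\ge0$ and mixed strategies $\nu_i$ with
$$U(s)-W\le\sum_i y_i\big(\mathsf{cost}_i(s)-\mathsf{cost}_i(\nu_i,s_{-i})\big).\tag{5}$$
Here costs are measured at $\boldsymbol\ell$. The inequality holds for every pure profile $s$, and hence for every mixed one.

At $\boldsymbol\ell'$, regard $\{1,2,3\}$ and $\{4,5\}$ as two players, and take a mixed Nash equilibrium between them. It is a CCE of the five-agent game, so it has $U\ge1-2c$. The second player minimizes $U$, so $U$ does not decrease if that player switches to $(\nu_4,\nu_5)$. Hence some profile $s=(s_1,s_2,s_3,\nu_4,\nu_5)$ has $U(s)\ge1-2c$.

Return to $\boldsymbol\ell$ and start from this $s$. As long as $U>W$, inequality (5) gives an agent $i$ who strictly gains by switching to $\nu_i$. Let her switch. She is not already playing $\nu_i$, so $i\le3$, and there are at most three switches.

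For $i\le3$, the quantity $3-\mathsf{cost}_i$ always lies between $U$ and $3U$. A profitable switch therefore divides $U$ by at most $3$. It follows that $9c\ge W\ge(1-2c)/27$, which gives $c\ge1/245$. ∎

### 4.3 Several Facilities and Other Collective Choices

Let $X$ be a finite set of outcomes. Let $\mathcal T$ be a finite set of *types*, that is, nonconstant cost functions on $X$ that induce distinct preferences over lotteries. Keep $n\ge3$, $V$ and $q$ as before. A rule $F:\mathcal T^n\to X$ *respects majorities* if, whenever $q$ voters have the same type $u$, it selects a minimizer of $u$.

**Theorem 4.7.** *If $F$ respects majorities, then for every $\varepsilon\in(0,1)$ there is a finite mechanism without money such that, at every type profile $\mathbf u$, a pure equilibrium exists and every CE selects $F(\mathbf u)$ with probability at least $1-\varepsilon$.*

*Proof.* Normalize each type so that $\sum_yu(y)=0$ and $\sum_yu(y)^2=1$. Let $\pi_u$ be the lottery with probabilities $(1-u(y))/|X|$. Type $u$ has cost $-\langle u,v\rangle/|X|$ under $\pi_v$. She therefore strictly prefers $\pi_u$ to every other $\pi_v$, and also to the uniform lottery.

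Agent $i$ reports a type $v_i$ and a level $b_{iy}\in\{0,\frac1K,\dots,1\}$ for each $y\in X$. Her score $\sigma_{iy}$ is $b_{iy}$ if $y=F(\mathbf v)$, and $-b_{iy}$ otherwise.

With probability $1-\varepsilon$, scan $X$ in a fixed order, stopping at $y$ with probability $\operatorname{med}_ib_{iy}$. If the scan never stops, use the uniform lottery. Give each $\pi_{v_i}$ weight $\varepsilon/n$. Then make two kinds of transfers for every $y$:

- for each $i<j$, a duel moves weight $\eta\,\psi(\sigma_{iy}-\sigma_{jy})$ from $\pi_{v_j}$ to $\pi_{v_i}$;
- for each $i$, a penalty moves weight $\eta(1-\sigma_{iy})/2$ from $\pi_{v_i}$ to the uniform lottery.

The transfers have total size at most $\eta n^2|X|$. Before transfers, a false type report costs at least a fixed positive amount, since $\mathcal T$ is finite. Choose $\eta>0$, independently of $K$, so small that all weights stay nonnegative and false type reports are strictly dominated. Then $\mathbf v=\mathbf u$ almost surely in every CE. Raising a score weakly helps in the duels and strictly helps in the penalties.

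Suppose that no $q$ voters share a type. If the median score for some $y$ is not almost surely maximal, let each voter with score below $\tau+h$ raise it to $\tau+h$, where $h=1/K$. This changes one stopping probability by at most $h$, and only if $Y<\tau+h$. So Lemma 4.2 applies with $L=2$ and $g_{ij}=\eta(1-\langle u_i,u_j\rangle)/|X|$. It gives a contradiction once $K$ is large enough, uniformly over the finitely many profiles. Hence the scan selects $F(\mathbf u)$.

Suppose instead that $q$ voters share a type. Then $F(\mathbf u)$ is a favorite outcome of theirs, so each strictly gains by raising her level on it to $1$. The scan therefore never passes $F(\mathbf u)$. Go through the earlier outcomes $y$ in reverse order. Lowering a level on $y$ to $0$ can only replace $y$ by $F(\mathbf u)$ in the scan, so it is strictly profitable for these voters. Again the scan selects $F(\mathbf u)$.

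Finally, truthful reports with maximal scores form a pure equilibrium, because one deviator cannot change a median. ∎

**Corollary 4.8.** *Let $\mathcal M$ be finite, and let each agent pay her distance to the nearest of at most $k$ facilities. For all $k\ge1$, $n\ge3$ and $\varepsilon\in(0,1)$, some finite mechanism always has a pure equilibrium and, in every CE, opens a socially optimal set with probability at least $1-\varepsilon$.*

*Proof.* We may assume $|\mathcal M|\ge2$. Different locations give distinct nonconstant types, since $\{a\}$ is a favorite outcome only for an agent at $a$.

If $q$ voters are at $a$, take an optimal set and move its facility nearest to $a$ onto $a$. At least $n/2$ agents gain the distance moved, and nobody loses more than that. So some optimal rule respects majorities, and Theorem 4.7 applies. ∎

## 5 A Strategyproof Mechanism with a Prediction

Lemma 3.1 used the fact that $\mathtt{RD}$ charges a liar in proportion to the size of her lie. The same charge can pay for a report-dependent choice between $\mathtt{RD}$ and a prediction.

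**Theorem 5.1.** *In every metric space, for every $n$ and $\lambda\in[1,3/2]$, $\mathtt{Blend}(\lambda)$ is strategyproof, $(1+\lambda/2)$-consistent, and $\big(4\lambda-1-2\sqrt{3\lambda(\lambda-1)}\big)$-robust. Moreover:*

- *If $\mathsf{SC}(\hat o,\boldsymbol\ell)=\gamma\cdot\mathsf{opt}(\boldsymbol\ell)$, then $\mathtt{Blend}(1)$ has ratio at most $3\gamma/(\gamma+1)$.*
- *On every instance, the social cost of $\mathtt{Blend}(3/2)$ is at most that of $\mathtt{RD}$.*

### 5.1 Strategyproofness

**Claim 5.2.** *If moving one report by $\delta>0$ changes $(A,R,w)$ to $(A',R',w')$, then $w'\ge w\cdot\frac{A'}{A'+\delta}$.*

*Proof.* If $A=0$ or $A'=0$, the right side is zero. Otherwise, $R'\le R+\delta$ and $A\le A'+\delta$ give
$$A'+R'\le(A'+\delta)+R\le(A'+\delta)\,\frac{A+R}{A}.$$
Hence $\frac{A'}{A'+R'}\ge\frac{A}{A+R}\cdot\frac{A'}{A'+\delta}$. The last factor is at most $1$, so the inequality survives multiplying by $\lambda$ and capping at $1$. ∎

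Let $x_i=\ell_i$, let the other reports be arbitrary, and put
$$H=\sum_j\big(d(\ell_i,x_j)-d(\ell_i,\hat o)\big).$$
The truthful cost of $i$ is $d(\ell_i,\hat o)+wH/n$. After a lie of size $\delta>0$, her cost is $d(\ell_i,\hat o)+w'H'/n$, where $H'=H+\delta$. The triangle inequality gives $|H|\le A$ and $|H'|\le A'$. We must show that $w'H'\ge wH$.

1. If $H\le0\le H'$, this is immediate.
2. If $H>0$, then $H\le H'\le A'$. Claim 5.2 gives $w'\ge w\frac{H}{H+\delta}$, as required.
3. If $H'<0$, then $|H'|\le|H|\le A$. Claim 5.2 with the two profiles exchanged gives $w\ge w'\frac{|H'|}{|H'|+\delta}=w'\frac{|H'|}{|H|}$, as required.

### 5.2 Consistency and Robustness

At truthful reports, $\mathtt{RD}$ has social cost $2R\le2\,\mathsf{opt}$, and $\mathtt{Blend}$ has social cost $A+w(2R-A)$. This is zero when $\mathsf{opt}=0$, so assume that $\mathsf{opt}>0$.

For fixed $A$, the cost is continuous and increasing in $R$. Indeed, it equals $2R$ when $w=1$, and $A+\lambda A\frac{2R-A}{A+R}$ otherwise. Substituting $R=\mathsf{opt}$ and $A=\gamma\cdot\mathsf{opt}$ bounds the ratio by
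$$\gamma+(2-\gamma)\min\Big\{1,\frac{\lambda\gamma}{\gamma+1}\Big\}.\tag{6}$$
At $\gamma=1$ this equals $1+\lambda/2$. At $\lambda=1$ it equals $3\gamma/(\gamma+1)$.

For robustness, put $y=\gamma+1$. By the AM–GM inequality, for all $\gamma\ge1$,
$$\gamma+\frac{\lambda\gamma(2-\gamma)}{\gamma+1}=4\lambda-1-(\lambda-1)y-\frac{3\lambda}{y}\le4\lambda-1-2\sqrt{3\lambda(\lambda-1)}.$$
Taking $\gamma=2$ shows that this bound is at least $2$. So it also covers the case in which the minimum in (6) is $1$.

Finally, for $\lambda=3/2$ and $A>0$, we have $w<1$ only if $A<2R$. The prediction is then used only when it is better than $\mathtt{RD}$. This proves Theorem 5.1. ∎

## 6 Conclusions

Under full-information equilibrium analysis, a planner in a general metric space needs no prediction. Competition for a small probability of being the dictator is enough to obtain a near-optimal site from the agents themselves. This holds for pure, mixed and correlated equilibria, and finite mechanisms cannot extend it to coarse correlated equilibria. If strategyproofness is required, a correct prediction can lower the factor $2$ of $\mathtt{RD}$ to $7/4$ at no loss in robustness, or to $3/2$ with robustness $3$.

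Several questions remain. We have not shown that a natural mechanism with single-point reports can match $\mathtt{Pledge}$. Our analysis gives no convergence rate for learning agents and does not cover Bayes–Nash equilibria. We also make no claim that the trade-off of $\mathtt{Blend}$, or the constant in Theorem 4.6, is optimal.
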